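\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\all}{\Sigma^{\circledast}}
\newcommand{\om}{$\circledast$-monoid}
\newcommand{\X}{\mathcal X}
\newcommand{\gJ}{\mathcal J}
\newcommand{\gR}{\mathcal R}
\newcommand{\gL}{\mathcal L}
\newcommand{\gH}{\mathcal H}
\newcommand{\Jeq}{\mathrel{\gJ}}
\newcommand{\Req}{\mathrel{\gR}}
\newcommand{\Leq}{\mathrel{\gL}}
\newcommand{\Heq}{\mathrel{\gH}}
\newcommand{\os}{{\omega^*}}
\newcommand{\scat}{{\mathrm{sc}}}
\newcommand{\fo}{\mathsf{fo}}
\newcommand{\fof}{\fo[\mathsf{finite}]}
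\newcommand{\foc}{\fo[\mathsf{cut}]}
\newcommand{\fofc}{\fo[\mathsf{finite},\mathsf{cut}]}
\newcommand{\fos}{\fo[\mathsf{scattered}]}
\newcommand{\Ap}{\mathtt{Ap}}
\newcommand{\EG}{\mathtt{E}{\subseteq}\mathtt{GiE}}
\newcommand{\OG}{\mathtt{OE}{\subseteq}\mathtt{GiE}}
\newcommand{\OsG}{\mathtt{O^*E}{\subseteq}\mathtt{GiE}}
\newcommand{\ScSh}{\mathtt{ScE}{\subseteq}\mathtt{ShE}}
\newcommand{\ShSS}{\mathtt{ShE}{\subseteq}\mathtt{SSE}}
\newcommand{\Words}[1]{\mathtt{Words}[#1]}

\title{Logic, algebra and expressions over countable words:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colcombet and Sreejith matched five logics over countable words with five
classes of regular expressions and five decidable classes of finite \om s.
We give a simpler proof of their theorem. The hard step is to describe the
words whose value stays above a given $\gJ$-class. We show that these are the
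words satisfying one local condition, common to the five cases, and one
global condition. This replaces the classification and detection of witnesses
in the original proof. We also prove all the other implications, so that no
earlier characterization of these logics is used.
\end{abstract}

\section{Introduction and contributions}

A countable word is a countable linear ordering labelled by a finite alphabet.
Over such words, monadic second-order logic (MSO) is
decidable~\cite{Rabin,Shelah} and defines exactly the languages recognized by
finite \om s~\cite{CCP}. One can therefore look for analogues of the theorem
of Sch\"utzenberger, McNaughton and Papert~\cite{Sch,MP}, which ties together
first-order logic, aperiodic monoids and star-free expressions. Colcombet and
Sreejith found five of them, treating the logics in~\cite{CS15} and the
expressions in~\cite{CS25}.

\begin{example}
Let $F=\overline{\all a\all}$ be the set of words without the letter $a$. This
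expression is \emph{marked}: it concatenates only around a letter. The marked
expression $F(aFaF)^*$ asks for a finite even number of $a$'s. If $U$ and $V$
are the sets of non-empty words with no last and no first letter respectively,
the unmarked product $UV$ asks for a gap. The expression $(F+a)^\scat$, which
iterates along a scattered ordering, says that the $a$'s form a scattered set.
\end{example}

Here is their result. Its terms are defined in Sections~\ref{sec:prelim}
to~\ref{sec:algebra}.

\begin{theorem}[main theorem, \cite{CS25}]\label{thm:main}
Let $L\subseteq\all$ be recognizable, with syntactic \om\ $M$. In each item,
the four conditions are equivalent.
\begin{enumerate}
\item $L$ is definable in $\fo$; $M$ satisfies $\Ap$, $\EG$, $\ScSh$, $\ShSS$;
every regular $\gJ$-class of $M$ is shuffle simple regular; $L$ has a marked
star-free expression.
\item $L$ is definable in $\fof$; $M$ satisfies $\OG$, $\OsG$, $\ScSh$,
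$\ShSS$; every ordinal regular or ordinal* regular $\gJ$-class is shuffle
simple regular; $L$ has a marked expression.
\item $L$ is definable in $\foc$; $M$ satisfies $\Ap$, $\ScSh$, $\ShSS$; $M$ is
aperiodic and every scattered regular $\gJ$-class is shuffle simple regular;
$L$ has a power-free expression.
\item $L$ is definable in $\fofc$; $M$ satisfies $\ScSh$, $\ShSS$; every
scattered regular $\gJ$-class is shuffle simple regular; $L$ has a
scatter-free expression.
\item $L$ is definable in $\fos$; $M$ satisfies $\ShSS$; every shuffle regular
$\gJ$-class is shuffle simple regular; $L$ has a scatter expression.
\end{enumerate}
All these conditions are decidable.
\end{theorem}

Recognizability, that is, finiteness of $M$, is implicit in~\cite{CS25}. It
follows from each of the conditions on logics and expressions.

The difficult implication goes from $\gJ$-classes to expressions. It is an
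induction on a $\gJ$-class $J$, in which one must describe the words whose
value is not above $J$. In~\cite{CS25} such a word is shown to contain one of
five kinds of witness. Expressions for the witnesses, and for an auxiliary
kind of fall at a gap, are then built by nested case distinctions on
endpoints, on idempotents and on the operations available. Three observations
let us do without this.
\begin{itemize}
\item Each of the five classes of expressions is closed under first-order
definitions (Lemma~\ref{lem:fo}). So we never need to simulate a concatenation
at a gap by marked ones.
\item The value of an interval is first-order definable from the values of its
bounded factors (Lemma~\ref{lem:thin}). One formula thus handles all the limit
behaviour strictly above $J$.
\item A single test at each position makes the relation ``the factor between
$x$ and $y$ has a value above $J$'' transitive. The same test controls the two
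ends of each class of this relation. One global condition then forces there to
be only one class (Proposition~\ref{prop:alive}).
\end{itemize}
The source~\cite{CS25} takes the implication from logic to identities
from~\cite{CS15}, and does not spell out the one from expressions to logic. We
prove both, in Sections~\ref{sec:logic-to-id} and~\ref{sec:exp-to-logic}. A
reader who grants them can skip these two sections.

\subsection*{Related work}
Induction on $\gJ$-classes, and the recovery of a value from its $\gR$-class
and $\gL$-class, go back to Sch\"utzenberger~\cite{Sch}. For countable words
such inductions appear in~\cite{CS15,CS25} and, for full MSO, in
Boja\'nczyk's book~\cite{Boj}. B\`es and Carton~\cite{BC} treated first-order
logic over scattered words. Adsul, Sarkar and Sreejith~\cite{ASS19} gave a
Sch\"utzenberger--McNaughton--Papert theorem for countable words that includes
block products.

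We keep several ideas of~\cite{CS25} and reprove what we use:
Lemma~\ref{lem:structure}(1)--(3), Proposition~\ref{prop:jclass}, the languages
called $P$, $Q$ and $S$ below, the cutting of a word where its prefixes reach
$J$, and the treatment of groups by Kleene's theorem. Our heads play the part
of the languages $R_r$ of that paper. Lemma~\ref{lem:fo} adapts the classical
translation of first-order logic into star-free expressions~\cite{MP}.
Lemma~\ref{lem:thin} uses the merging argument known from
$\omega$-words~\cite{Shelah,Thomas}. Condensing an ordering until a shuffle
appears is the method of L\"auchli and Leonard~\cite{LL} and
Shelah~\cite{Shelah}.

\subsection*{Structure of the document}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:expressions} gives
the closure properties of expressions and translates them into logic.
Section~\ref{sec:algebra} leads from logic to identities and $\gJ$-classes.
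Section~\ref{sec:main} closes the cycle by constructing expressions.

\section{Preliminaries: words and logics}\label{sec:prelim}

\subsection{Linear orderings}
All orderings are linear and countable. We write $\omega,\os,\zeta,\eta$ for
the order types of $\mathbb N,-\mathbb N,\mathbb Z,\mathbb Q$. An
\emph{interval} is a convex subset, and a \emph{cut} is a downward closed
subset. A \emph{gap} is a non-empty cut with no greatest element whose
complement is non-empty with no least element. An ordering is \emph{dense} if
it has at least two elements and no two are adjacent. It is \emph{scattered} if
it has no dense subset, or equivalently no copy of $\mathbb Q$. A
\emph{condensation} is an equivalence relation whose classes are intervals. Its
classes form an ordering, which embeds in the original one.

Every dense ordering has a gap. Subsets, finite unions and scattered sums of
scattered orderings are scattered. See~\cite{Ros} for these facts.

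\subsection{Countable words}
We write $\all$ for the set of countable words over a finite alphabet $\Sigma$,
$\varepsilon$ for the empty word, $\prod_{i\in\alpha}u_i$ for concatenation
along an ordering $\alpha$, and $u^\alpha$ for $\prod_{i\in\alpha}u$. A
\emph{factor} is the restriction of a word to an interval, and we often
identify the two. The \emph{points} of a word are its positions together with
two end markers $-\infty$ and $+\infty$. For points $x\le y$, the factor
strictly between them is $(x,y)$. The notations $[x,y)$, $C_{>x}$ and so on
have their usual meaning.

A \emph{shuffle} of a finite non-empty set $K$ is a word over $K$ of order type
$\eta$ in which every letter of $K$ occurs between any two positions. It is
unique up to isomorphism. We use two standard facts.
\begin{description}
\item[(Ramsey)] Colour the pairs of a non-empty ordering with no greatest
element by finitely many colours. Then some cofinal sequence $x_0<x_1<\cdots$
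has all its pairs of one colour.
\item[(Shuffle)] Every word with dense domain has a factor that is a shuffle.
Indeed, choose positions $x<y$ minimizing the set of letters in $(x,y)$.
\end{description}

\subsection{First-order logic and its extensions}\label{sec:logics}
First-order logic $\fo$ uses the order and the letter predicates. The logics
$\fof$, $\foc$, $\fofc$ and $\fos$ add quantifiers over sets of positions of
the kinds named. The last one contains the others. Indeed, cuts are the
downward closures of scattered sets, and a scattered set is finite exactly when
each of its non-empty subsets has a least and a greatest element.

Fix one of these logics. Write $u\equiv_k v$ if $u$ and $v$ satisfy the same
sentences of quantifier depth at most $k$. We recall the basic facts of the
composition method~\cite{Shelah,Ros}. The relation $\equiv_k$ has finitely many
classes, each definable. A \emph{move} in a word is a position, or a set of a
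kind allowed by the logic. Then $u\equiv_{k+1}v$ if and only if every move in
either word has an \emph{answer} in the other: a move of the same kind such
that the two words, with these moves marked, are $\equiv_k$-equivalent.
Finally, for words that may carry marks,
\[
u_i\equiv_k v_i\ \text{ for all }i\in\alpha\qquad\text{implies}\qquad
\textstyle\prod_{i\in\alpha}u_i\equiv_k\prod_{i\in\alpha}v_i .
\]
The usual induction, which answers a move factor by factor, applies to the
restricted quantifiers. Answer an empty trace by an empty trace and, for a cut,
a full trace by a full trace. The combined answer is then of the right kind.

\section{Regular expressions}\label{sec:expressions}

\emph{Scatter expressions} are given by the grammar
\[
E::=\emptyset\mid\sigma\mid E+E\mid E\cap E\mid\overline E\mid EE\mid E^*\mid
E^\scat\qquad(\sigma\in\Sigma).
\]
Complement is taken in $\all$. The languages $E^*$ and $E^\scat$ consist of the
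products of words of $E$ along finite and scattered orderings respectively. An
expression is \emph{scatter-free} if it avoids $\scat$, and \emph{power-free}
if it also avoids the star. \emph{Marked expressions} are given by
\[
E::=\emptyset\mid E+E\mid E\cap E\mid\overline E\mid E\sigma E\mid E(\sigma E)^*,
\]
and are \emph{marked star-free} if they avoid the last construct.

Throughout, $\X$ is the class of languages defined by one of these five kinds
of expression. It contains
$\{\varepsilon\}=\overline{\bigcup_\sigma\all\sigma\all}$ and is closed under
Boolean operations and marked concatenation $E\sigma F$. We say that $\X$
\emph{has stars} in items 2, 4 and 5 of Theorem~\ref{thm:main}.

\subsection{Operations on languages}

An \emph{$\X$-formula} is a first-order formula whose variables range over
points. It may use the order, the letter predicates, the constants $\pm\infty$,
and a predicate ``$x\le y$ and $(x,y)\in E$'' for each $E\in\X$.

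\begin{lemma}\label{lem:fo}
Every language defined by an $\X$-sentence belongs to $\X$.
\end{lemma}
\begin{proof}
Call a set of tuples of words \emph{rectangular} if it is a finite union of
Cartesian products of languages of $\X$. Such sets are closed under Boolean
operations.

First, $\{(u,v):u\sigma v\in G\}$ is rectangular for all $G\in\X$ and
$\sigma\in\Sigma$, by induction on an expression for $G$. Letters and Boolean
operations are clear. Suppose that $E$ and $F$ give the rectangles
$E_i\times E_i'$ and $F_j\times F_j'$. According to the factor containing the
distinguished position, we get the following rectangles.
\[
\begin{array}{ll}
G=EF: & E_i\times E_i'F,\quad EF_j\times F_j';\\[2pt]
G=E^*\text{ or }E^\scat: & GE_i\times E_i'G;\\[2pt]
G=E\tau F: & E_i\times E_i'\tau F,\quad E\tau F_j\times F_j',\quad
  \text{and }E\times F\text{ if }\tau=\sigma;\\[2pt]
G=E(\tau F)^*: & E_i\times E_i'(\tau F)^*,\quad G\tau F_j\times F_j'(\tau F)^*,
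  \quad\text{and }G\times F(\tau F)^*\text{ if }\tau=\sigma.
\end{array}
\]

Now fix an $\X$-formula and letters $\sigma_1,\dots,\sigma_n$. Assign each free
variable to an end marker or to one of the $n$ displayed positions of
$u_0\sigma_1u_1\cdots\sigma_nu_n$. We claim that the tuples $(u_0,\dots,u_n)$
making the formula true form a rectangular set. For atomic formulas, apply the
previous paragraph repeatedly. Boolean connectives are clear. An existentially
quantified point is either one of the $n+2$ named points or splits some $u_i$
as $u\sigma u'$. In the latter case, apply induction with $n+1$ letters, and
merge the two coordinates by a marked concatenation. The case $n=0$ is the
lemma.
\end{proof}

A language is \emph{left marked} if it is a finite union of languages
$\sigma E$ with $E\in\X$.

\begin{lemma}\label{lem:plus}
If $\X$ has stars, then left marked languages are closed under union,
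concatenation and $Y\mapsto Y^+=YY^*$.
\end{lemma}
\begin{proof}
The first two are clear. For the third, it suffices to show that $EY^*\in\X$
for all $E\in\X$. This follows by induction on the number of terms of $Y$,
since $E(Y+\sigma F)^*=(EY^*)\bigl(\sigma(FY^*)\bigr)^*$.
\end{proof}

\subsection{From expressions to logic}\label{sec:exp-to-logic}

\begin{proposition}\label{prop:exp-to-logic}
In each item of Theorem~\ref{thm:main}, the language of an expression is
definable in the logic.
\end{proposition}
\begin{proof}
We use induction on the expression, relativizing sentences to intervals. For
$E\sigma F$ quantify a position, and for $EF$ a cut. For $E(\sigma F)^*$
quantify the finite set of positions of the displayed letters $\sigma$.

For $E^*$, let $E$ be a union of $\equiv_k$-classes, and think of choosing one
position in each non-empty factor. A non-empty word is in $E^*$ exactly when it
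has positions $x_1<\dots<x_n$, with letters $\sigma_i$, and there are
$\equiv_k$-classes $U_i,V_i$ such that
\[
U_i\sigma_iV_i\subseteq E,\qquad(-\infty,x_1)\in U_1,\qquad
(x_i,x_{i+1})\in V_iU_{i+1},\qquad(x_n,+\infty)\in V_n .
\]
This is expressed using cuts and one finite set for each pair of classes.

For $E^\scat$, take two scattered sets $Y_0,Y_1$. Put $x\approx y$ if, for some
$c\in\{0,1\}$, both $x$ and $y$ lie in an interval $[p,q]$ that has
$p,q\in Y_c$ and avoids $Y_{1-c}$. Our sentence says that for some $Y_0,Y_1$
this relation is a condensation of the whole domain with all classes in $E$.
Each class then meets $Y_0\cup Y_1$, so the word is in $E^\scat$.

Conversely, consider $\prod_{i\in\alpha}u_i$ with $\alpha$ scattered and the
$u_i\in E$ non-empty. Colour $\alpha$ by $0$ and $1$ so that adjacent elements
differ, by alternating in each class of elements at finite distance. As
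$\alpha$ is scattered, each interval with at least two elements sees both
colours. In each $u_i$ choose a coinitial and cofinal set that embeds in
$\mathbb Z$, and put it into $Y_c$, where $c$ is the colour of $i$. Then $Y_0$
and $Y_1$ are scattered, and the classes of $\approx$ are the $u_i$.
\end{proof}

\section{Algebras and \texorpdfstring{$\circledast$}{o}-monoids}\label{sec:algebra}

\subsection{Recognizability and identities}

A \emph{\om} is a set $M$ with a product $\pi\colon M^\circledast\to M$ such
that $\pi(a)=a$ for $a\in M$ and $\pi(\prod_iu_i)=\pi(\prod_i\pi(u_i))$. We
write $1$, $ab$, $a^\omega$, $a^\os$ and $K^\eta$ for the products of the empty
word, of the words $ab$, $a^\omega$ and $a^\os$, and of the shuffle of $K$. We
abbreviate $\{a\}^\eta$ to $a^\eta$. Laws such as $(ab)^\omega=a(ba)^\omega$
follow by regrouping.

A language is \emph{recognizable} if it is a union of fibres of a morphism from
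$\all$ to a finite \om. By~\cite{CCP}, a finite \om\ is determined by the
tables of the above operations, and recognizability is effectively equivalent
to MSO-definability. A recognizable language $L$ has a \emph{syntactic
morphism} $h\colon\all\to M$, which is onto, recognizes $L$, and factors
through every onto morphism recognizing $L$. The tables of $M$ are computable
(see~\cite{CCP} and~\cite[Section~2]{ASS21}).

An idempotent $e=ee$ is called
\begin{itemize}
\item \emph{gap insensitive} ($\mathtt{GiE}$) if $e^\omega e^\os=e$;
\item \emph{ordinal} ($\mathtt{OE}$) if $e^\omega=e$, \emph{ordinal*}
($\mathtt{O^*E}$) if $e^\os=e$, and \emph{scattered} ($\mathtt{ScE}$) if both
hold;
\item a \emph{shuffle} idempotent ($\mathtt{ShE}$) if $e^\eta=e$;
\item \emph{shuffle simple} ($\mathtt{SSE}$) if $(K\cup\{e\})^\eta=e$ for every
$K\subseteq M$ such that $eae=e$ for all $a\in K$.
\end{itemize}
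With $\mathtt E$ the set of all idempotents, the identities of
Theorem~\ref{thm:main} are inclusions between these sets. The exception is
aperiodicity, $\Ap$, which says that each $a$ satisfies $a^n=a^{n+1}$ for some
$n$. By the uniqueness of shuffles, every $K^\eta$ is a shuffle idempotent, and
shuffle idempotents are scattered. Taking $K=\emptyset$ shows that shuffle
simple idempotents are shuffle idempotents.

\subsection{Structure of finite \texorpdfstring{$\circledast$}{o}-monoids}

Write $a\le_\gR b$, $a\le_\gL b$ and $a\le_\gJ b$ if $a$ lies in $bM$, $Mb$ and
$MbM$ respectively. The associated equivalences are $\gR$, $\gL$ and $\gJ$, and
$\gH=\gR\cap\gL$. A $\gJ$-class is \emph{regular} if it contains an idempotent,
and \emph{$\gH$-trivial} if its $\gH$-classes are singletons. It is
\emph{ordinal}, \emph{ordinal*}, \emph{scattered}, \emph{shuffle} or
\emph{shuffle simple regular} if it contains an idempotent of that kind.

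We use these textbook facts on finite monoids~\cite{Pin}, the first two often
without mention.
\begin{description}
\item[(G1)] If $a\Jeq b$ and $a\le_\gR b$, then $a\Req b$. The same holds for
$\gL$. In particular, $aba\Jeq a$ implies $aba\Heq a$.
\item[(G2)] If $a\Leq b$ then $ac\Leq bc$. If $a\Req b$ then $ca\Req cb$.
\item[(G3)] A $\gJ$-class containing $a$, $b$ and $ab$ is regular. In a regular
$\gJ$-class every $\gL$-class and every $\gR$-class contains an idempotent, and
any two idempotents can be written $ab$ and $ba$.
\item[(G4)] The $\gH$-classes of a $\gJ$-class have equal size, and that of an
idempotent is a group. The monoid is aperiodic if and only if all regular
$\gJ$-classes are $\gH$-trivial.
\end{description}
Every statement below has a \emph{mirror image}, obtained by reversing words
and exchanging $\gR$ with $\gL$ and $\omega$ with $\os$.

\begin{lemma}\label{lem:structure}
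Let $e,f$ be idempotents in a $\gJ$-class $J$ of a finite \om.
\begin{enumerate}
\item $e^\omega\Leq f^\omega$ and $e^\os\Req f^\os$. Hence $J$ has at most one
scattered idempotent.
\item If $e^\omega\in J$, then $J$ is $\gH$-trivial and ordinal regular.
\item $J$ is scattered regular if and only if $e^\omega e^\os\in J$, if and
only if $e$ is gap insensitive.
\item If $e$ is shuffle simple, $eae=e$ for all $a\in K$, and $K$ meets $J$,
then $K^\eta=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $e=ab$ and $f=ba$ we have $e^\omega=af^\omega$ and
$f^\omega=be^\omega$. The second relation is the mirror image. So two scattered
idempotents of $J$ lie in one group, and are equal.

(2) By (G1), $e=e^\omega c$ for some $c$. If $a\Heq e$, then $e$ is a power of
$a$, so $ae^\omega=e^\omega$ and $a=ae=ae^\omega c=e$. Thus $J$ is
$\gH$-trivial. Take an idempotent $g\Leq e^\omega$. By (1), $g^\omega\Leq g$.
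Also $g^\omega\le_\gR g$, so $g^\omega\Heq g$ and $g^\omega=g$.

(3) If $g\in J$ is scattered, then $e^\omega e^\os\Jeq gg=g$ by (1) and (G2).
If $e^\omega e^\os\in J$, then it is $\gH$-equivalent to $e$, and equals $e$ by
(2). If $e^\omega e^\os=e$, put $g=e^\os e^\omega$. Then $gg=g$, and $g\in J$
because $e^\omega ge^\os=e$. Moreover
$g^\omega=e^\os(e^\omega e^\os)^\omega=g$, and symmetrically $g^\os=g$.

(4) Take $d\in K\cap J$. Since $e(ded)e=e$, we have $ded\Heq d$. By (2),
$d=ded=d\,(K\cup\{e\})^\eta\,d$. In the shuffle of $K$, replace each $d$ by
$dsd$, where $s$ is the shuffle of $K\cup\{e\}$. The product is unchanged, and
the new word is a shuffle of $K\cup\{e\}$.
\end{proof}

\subsection{Identities and types of \texorpdfstring{$\gJ$}{J}-classes}

\begin{proposition}\label{prop:jclass}
In each item of Theorem~\ref{thm:main}, the identities are equivalent to the
condition on $\gJ$-classes.
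\end{proposition}
\begin{proof}
By Lemma~\ref{lem:structure}(3), the identities $\EG$, $\OG$ and $\OsG$ say
respectively that every regular, ordinal regular and ordinal* regular class is
scattered regular. By the uniqueness in Lemma~\ref{lem:structure}(1), $\ScSh$
says that scattered regular classes are shuffle regular, and $\ShSS$ that
shuffle regular classes are shuffle simple regular. The converses of these five
implications always hold, so chaining them gives the result. In item~1, $\Ap$
follows from the condition on $\gJ$-classes by Lemma~\ref{lem:structure}(2) and
(G4).
\end{proof}

\subsection{From logic to identities}\label{sec:logic-to-id}

One game argument gives every identity except $\ShSS$.

\begin{lemma}\label{lem:game}
Take a logic, an ordering $\gamma$ and a class $\mathcal C$ of orderings from
one row of this table.
\[
\begin{array}{llll}
\mathrm{(a)}&\fo&\gamma=3&\mathcal C=\{1,2,3,\dots\}\cup\{\omega+\os\}\\
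\mathrm{(b)}&\foc&\gamma=3\text{ or }4&\mathcal C=\{1,2,3,\dots\}\\
\mathrm{(c)}&\fof&\gamma=\omega&\mathcal C=\text{orderings with a least element}\\
\mathrm{(d)}&\fofc&\gamma=\zeta&\mathcal C=\text{non-empty orderings}
\end{array}
\]
Let $u_0$ be a word and $u_{k+1}=u_k^\gamma$. Then
$u_k^\alpha\equiv_ku_k^\beta$ for all $k$ and all $\alpha,\beta\in\mathcal C$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. View $u_{k+1}^\alpha$ and $u_{k+1}^\beta$ as
sequences of copies of $u_k$, and consider a move in the first. A position or a
finite set \emph{touches} the copies it meets, and a cut touches the copy it
splits, if any. The touched copies, or the cut itself if it splits no copy,
divide the other copies into finitely many \emph{stretches}, possibly empty. In
each row the non-empty stretches have their order types in $\mathcal C$. For
(c), this is because there is a first copy and every copy has a successor.

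The second word can be divided in the same way, with the same stretches empty.
This is clear if no copy is touched. Otherwise, in (a) and (b) there is one
touched copy, which is first, last or neither, and all three options exist in
the second word. In (c) the last stretch is non-empty, so the pattern can be
reproduced in the first $\omega$ copies. In (d) the first and last stretches
are non-empty, so it can be reproduced in any $\zeta$ consecutive copies.
Repeat the move on the corresponding copies. Each stretch is wholly inside or
wholly outside the move, so this is an answer by induction and composition.
\end{proof}

For $\ShSS$ we need to evaluate certain scattered words.

\begin{lemma}\label{lem:scattered}
Let $g$ be a scattered idempotent of a finite \om, and let $s$ be a scattered
word whose letters $a$ all satisfy $gag=g$. Suppose that $s$ begins and ends
with $g$, and has a $g$ between any two letters different from $g$. Then
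$\pi(s)=g$.
\end{lemma}
\begin{proof}
For positions $x\le y$ labelled $g$, put $x\approx y$ if $\pi[x,y]\ge_\gJ g$.
By (G1) and Lemma~\ref{lem:structure}(2), this means $\pi[x,y]=g$. As $gg=g$,
this defines a condensation of the set of positions labelled $g$. It suffices
to show that there is just one class.

Otherwise, since $s$ is scattered, there are adjacent classes $C<D$. Pick
$x\in C$ and $y\in D$. The factor from $x$ to the end of $C$ has product $g$.
This is clear if $C$ has a greatest element. If not, take a cofinal sequence
$x=x_0<x_1<\cdots$ in $C$ and double the letters at $x_1,x_2,\dots$, which
shows that the product is $g^\omega=g$. Likewise the factor from the beginning
of $D$ to $y$ has product $g$. Between these factors there is no $g$, hence at
most one letter. So $\pi[x,y]=g$, a contradiction.
\end{proof}

\begin{proposition}[\cite{CS15}]\label{prop:logic-to-id}
In each item of Theorem~\ref{thm:main}, if $L$ is definable in the logic, then
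$M$ satisfies the identities.
\end{proposition}
\begin{proof}
Suppose that $L$ has a definition of depth $k$ in one of the logics. By
composition, $N_k=\all/{\equiv_k}$ is a finite \om\ recognizing $L$. So the
syntactic morphism $h$ induces an onto morphism $\varphi\colon N_k\to M$.

Apply Lemma~\ref{lem:game} with $\beta=1$ and $h(u_0)=a$. With
$\alpha=\omega+\os$, row (a) gives $\EG$ for $\fo$, and row (c) and its mirror
image give $\OG$ and $\OsG$ for $\fof$. With $\alpha=\eta$, row (d) gives
$\ScSh$ for $\fofc$. In these cases $a$ is an idempotent of the relevant kind,
so $h(u_k)=a$. With $\alpha=2$ and $a$ arbitrary, row (b) shows that the
eventual period of $(a^n)_n$ divides both $3^k$ and $4^k$. This gives $\Ap$ for
$\foc$. By the inclusions between the logics, it remains to prove $\ShSS$ for
$\fos$.

Let $e=e^\eta$ and $eae=e$ for all $a\in K$. Take a $\le_\gJ$-minimal element
$f$ of $\varphi^{-1}(e)$. The shuffle idempotent $g=f^\eta$ is also minimal in
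$\varphi^{-1}(e)$. If $\varphi(b)\in K$, then $gbg\in\varphi^{-1}(e)$, so
$gbg\Jeq g$, and $gbg=g$ by Lemma~\ref{lem:structure}(2). Choose a word $u$ in
the class $g$, and words $v_a$ with $h(v_a)=a$ for $a\in K$. Let $v$ be the
shuffle of the words $u$ and $v_a$ ($a\in K$), seen as a product of
\emph{blocks} indexed by $\mathbb Q$. We prove $u\equiv_jv$ by induction on
$j\le k$. For $j=k$ this gives $e=(K\cup\{e\})^\eta$, as required.

The case $j=0$ is trivial. Assume $u\equiv_jv$ with $j<k$. It suffices to show
$uvu\equiv_{j+1}u$. Indeed, as $u$ is a factor of $v$, the classes of $u$ and
$v$ in $N_{j+1}$ are then $\gJ$-equivalent shuffle idempotents, which are equal
by Lemma~\ref{lem:structure}(1).

A move in $u$ has an answer in $u^\eta$, since $u\equiv_ku^\eta$. This answer
is scattered, so it misses a copy of $u$. Replacing that copy by $v$ gives an
answer in $u^\eta vu^\eta$, and hence one in $uvu$.

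Now take a move in $uvu$, and let $Z\subseteq\mathbb Q$ be the scattered set of
blocks of $v$ that it meets. Call a \emph{hole} a maximal non-empty interval of
$\mathbb Q$ that avoids $Z$ and has no least or greatest element. Holes are
disjoint, and each carries an unmarked copy of $v$. Two indices outside the
holes are separated by a hole, because $Z$ is scattered. Two holes are
separated by an element of $Z$, by maximality. Collapsing each hole to a point
therefore gives a scattered ordering, since a copy of $\mathbb Q$ in it would
yield one in $Z$. Replace the content of each hole by $u$. The move survives as
an answer in the resulting word, because $v\equiv_ju$. By
Lemma~\ref{lem:scattered} in $N_k$, that word is $\equiv_k$-equivalent to $u$.
So the move has an answer in $u$.
\end{proof}

\section{From \texorpdfstring{$\circledast$}{o}-monoids to regular expressions}
\label{sec:main}

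\subsection{General structure of the translation}

\begin{lemma}[main lemma]\label{lem:main}
Let $h\colon\all\to M$ be a morphism to a finite \om\ that satisfies the
condition on $\gJ$-classes of an item of Theorem~\ref{thm:main}. Let $\X$ be
given by the expressions of that item. Then $\Words m=h^{-1}(m)$ is in $\X$ for
every $m\in M$.
\end{lemma}

We call $h(w)$ the \emph{value} of $w$. Inside a given word we write $h(x)$,
$h(x,y)$ and $h(C)$ for the values of a point, of a factor $(x,y)$ and of an
interval $C$ of points. The end markers have value $1$.

The proof is by downward induction on the $\gJ$-class $J$ of $m$. The top class
is that of $1$. It is a single $\gH$-class by (G1), so it is $\{1\}$ by
Lemma~\ref{lem:structure}(2). Thus $\Words1$ consists of the words all of whose
letters have value $1$, and is in $\X$.

From now on fix $J\ne\{1\}$. Let $B$ be the set of elements strictly
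$\gJ$-above $J$, and let $A=B\cup J$. We assume that $\Words b\in\X$ for all
$b\in B$. A word is
\begin{itemize}
\item \emph{small} if its value is in $B$, and \emph{big} otherwise;
\item \emph{alive} if its value is in $A$, and \emph{dead} otherwise.
\end{itemize}
Being small and being alive both pass to factors. The language $\Words B$ of
small words is in $\X$, and contains $\varepsilon$. The hypothesis on $M$ is
used only through the next lemma.

\begin{lemma}\label{lem:cases}
One of the following holds.
\begin{description}
\item[(I)] $J$ is not regular; or $\X$ has stars and $J$ is neither ordinal nor
ordinal* regular.
\item[(II)] $J$ is regular and $\gH$-trivial, and moreover
\begin{description}
\item[(a)] $J$ is not scattered regular, and $\X$ is closed under
concatenation; or
\item[(b)] $J$ is scattered regular but not shuffle regular, and $\X$ is closed
under $\scat$; or
\item[(c)] $J$ is shuffle simple regular.
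\end{description}
\end{description}
\end{lemma}
\begin{proof}
Suppose that (I) fails, so $J$ is regular. If $J$ is shuffle simple regular,
which is forced in items 1 and 2, then (IIc) holds by
Lemma~\ref{lem:structure}(2). Otherwise we are in item 3, 4 or 5, where
concatenation is available. The class $J$ is $\gH$-trivial, by aperiodicity in
item~3, and by Lemma~\ref{lem:structure}(2) or its mirror image in items 4
and~5. If $J$ is not scattered regular, we have (IIa). If it is, we must be in
item~5 with $J$ not shuffle regular, which is (IIb).
\end{proof}

\subsection{The tools}

An interval $C$ of points is \emph{thin} if $(x,y)$ is small for all $x<y$ in
$C$. A thin interval may be big, or even dead, but we can still compute its
value.

\begin{lemma}\label{lem:thin}
Let $C$ be an interval defined by an $\X$-formula with parameters, and let
$a\in M$. Then ``$C$ is thin and $h(C)=a$'' is expressed by an $\X$-formula
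with the same parameters.
\end{lemma}
\begin{proof}
Thinness is expressible. If $C$ is thin, the induction hypothesis gives
formulas for the value $h(p,q)$, and so for $h[p,q)$ and $h(p,q]$, for all
$p<q$ in $C$. The empty interval has value $1$. Otherwise
$h(C)=h(C_{<x})h(x)h(C_{>x})$ for any $x\in C$, so by symmetry it suffices to
compute $h(C_{>x})$. If $C$ has a greatest element $z$, this is $h(x,z]$.

If not, consider the following first-order property of $y\in C_{>x}$ and
$e\in M$:
\[
\text{for cofinally many $p\in C_{>y}$,}\quad h[y,p)=e\quad\text{and}\quad
h[p,q)=h[y,q)\text{ for some }q\in C_{>p}.
\]
By (Ramsey), some pair $(y,e)$ has this property. Given any such pair, choose a
cofinal sequence $y<p_1<q_1<p_2<q_2<\cdots$ of such points $p,q$. Then
$h[y,p_1)=e$ and
\[
h[p_i,p_{i+1})=h[p_i,q_i)\,h[q_i,p_{i+1})=h[y,q_i)\,h[q_i,p_{i+1})
=h[y,p_{i+1})=e .
\]
So $h(C_{>x})=h(x,y)\,e^\omega$, and the formula only has to guess $y$ and $e$.
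\end{proof}

Write each word as $w=w_0w_1$, where $w_0$ consists of the positions $x$ for
which $(-\infty,x)$ is small. Both parts are definable intervals, and $w_0$ is
thin.

Call $w$ \emph{basic} if it is not of the form $u\sigma v$ with $u$ and $v$
both big. In that case $w_1$ is thin too. By Lemmas~\ref{lem:thin}
and~\ref{lem:fo}, the set $S_a$ of basic words of value $a$ is therefore in
$\X$, for every $a\in M$. Let $S$ be the set of all basic words.

Let $Q$ be the set of non-empty words in which every position $y$ has a
position $x<y$ with $(x,y)$ big. These are the words in which big factors
accumulate at the left end. Let $P$ be the mirror notion, in which they
accumulate at the right end. Both are in $\X$ by Lemma~\ref{lem:fo}.

\begin{lemma}\label{lem:three}
For every word $w$, either $w$ is basic, or $w=u\sigma v$ with $u$ basic and
big, or $w_1\in Q$.
\end{lemma}
\begin{proof}
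If $w_1$ is empty, then $w$ is basic. If $w_1$ is non-empty and not in $Q$, it
has a position $y$ such that $(x,y)$ is small for all $x<y$ in $w_1$. Then the
prefix $u=(-\infty,y)$ of $w$ is basic and big.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $v\in Q$ be such that $(x,+\infty)$ is alive for every position $x$ of $v$.
Then $J$ is regular, and $h(v)\le_\gR f^\os$ for every idempotent $f\in J$. If
$f^\os\in A$, in particular if $v$ is alive, then $h(v)\Req f^\os$ and both lie
in $J$.
\end{lemma}
\begin{proof}
By (Ramsey), there are a coinitial sequence $x_0>x_1>\cdots$ and an element $e$
with $h(x_j,x_i]=e$ for all $i<j$. Then $e$ is idempotent, and $h(v)=e^\os t$
with $t=h(x_0,+\infty)$. We have $et=h(x_1,+\infty)\in A$, and $e\notin B$
because $v\in Q$. So $e$ and $et$ are in $J$. By Lemma~\ref{lem:structure}(1),
$h(v)\le_\gR e^\os\Req f^\os$.

If $f^\os\in A$, then $e^\os\in J$. As $e^\os=e^\os e$, we get $e^\os\Leq e$,
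so $h(v)\Leq et\in J$. Now apply (G1).
\end{proof}

\subsection{The expression for \texorpdfstring{$\Words A$}{Words[A]}}

In this subsection we assume (II). Fix an idempotent $f\in J$, chosen shuffle
simple in case (IIc), and put $\ell=f^\omega$ and $r=f^\os$.

\begin{definition}
The \emph{heads} of a word $w$ are the following elements of $M$:
\begin{itemize}
\item the values of the basic prefixes $(-\infty,y)$, where $y$ is a point;
\item the element $h(w_0)\,r$, provided that $w_1\in Q$.
\end{itemize}
\emph{Tails} are the mirror notion, with $P$ and $\ell$ in place of $Q$ and $r$.
\end{definition}

By Lemmas~\ref{lem:thin} and~\ref{lem:fo}, the words with a given head, or a
given tail, form a language of $\X$.

\begin{lemma}\label{lem:heads}
If $w$ is alive, then $h(w)\le_\gR s$ for every head $s$ of $w$, and
$h(w)\Req s$ for some head $s$. The mirror image holds for tails.
\end{lemma}
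\begin{proof}
If $w_1\in Q$, then $h(w_1)\Req r$ by Lemma~\ref{lem:limit}, so
$h(w)\Req h(w_0)r$. All other heads are values of prefixes. This proves the
first assertion, and the second when $w_1\in Q$. In the remaining cases of
Lemma~\ref{lem:three}, either $h(w)$ is itself a head, or the head $h(u)$ and
$h(w)$ both lie in $J$ and (G1) applies.
\end{proof}

A \emph{dead shuffle} is a dead word $\prod_{i\in\mathbb Q}u_i$, where the
$u_i$ are non-empty small words whose values form a shuffle. Consider two
conditions on a word $w$. Both are their own mirror images.
\begin{description}
\item[(Local)] $t\,h(y)\,s\in A$ for all points $x\le y\le z$, all tails $t$ of
$(x,y)$ and all heads $s$ of $(y,z)$.
\item[(Global)] In case (IIa), $w\notin PQ$. In case (IIb),
$w\in(\Words B+\Sigma)^\scat$. In case (IIc), no factor of $w$ is a dead
shuffle.
\end{description}

\begin{lemma}\label{lem:definable}
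Each of the two conditions defines a language of $\X$.
\end{lemma}
\begin{proof}
(Local) is an $\X$-sentence. In cases (IIa) and (IIb), (Global) uses only
operations of $\X$. For (IIc), let $N(p)$ be the interval of points $q$ such
that the factor strictly between $p$ and $q$ is small. We claim that $w$ has a
dead shuffle as a factor if and only if there are positions $x<y$ such that
\begin{itemize}
\item the intervals $N(p)$, for $x\le p\le y$, are thin and pairwise equal or
disjoint, and
\item the values of those other than $N(x)$ and $N(y)$ form a shuffle of some
$K\subseteq B$ with $K^\eta\notin A$.
\end{itemize}
Such positions clearly exhibit a dead shuffle. Conversely, take a position $p$
in a block $u_i$ of a dead shuffle. Any point outside $u_i$ is separated from
$p$ by a shuffle of the same values, which is dead. So $N(p)$ is exactly $u_i$,
and any $x<y$ in distinct blocks will do. By Lemma~\ref{lem:thin}, the
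existence of $x$ and $y$ is an $\X$-sentence.
\end{proof}

\begin{proposition}\label{prop:alive}
A word is alive if and only if it satisfies (Local) and (Global). Hence the
language $\Words A$ of alive words is in $\X$.
\end{proposition}
\begin{proof}
\emph{Necessity.} Let $w$ be alive. Lemma~\ref{lem:heads} gives
$h(w)\le_\gJ h(x,y)h(y)h(y,z)\le_\gJ t\,h(y)\,s$, which proves (Local).

If $w\in PQ$, then $h(w)\le_\gJ\ell r$ by Lemma~\ref{lem:limit} and its mirror
image. So $\ell r\in J$, and $J$ is scattered regular by
Lemma~\ref{lem:structure}(3). This proves (Global) in case (IIa). Case (IIc) is
trivial.

In case (IIb), let $T=(\Words B+\Sigma)^\scat$. This language is closed under
factors and scattered products. So relating positions $x\le y$ when
$[x,y]\in T$ defines a condensation. Each class is in $T$, as one sees by
cutting it along a coinitial and cofinal subset that embeds in $\mathbb Z$.
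Hence no two classes are adjacent. If $w\notin T$, the classes are thus densely
ordered. By (Shuffle), applied to their values, some factor spanning several
classes has a value $K^\eta$. This factor is alive, and it is big because it is
not in $T$. So $J$ contains the shuffle idempotent $K^\eta$, a contradiction.

\medskip\noindent
\emph{Sufficiency.} Let $w$ satisfy both conditions. For points $x$ and $y$,
put $x\sim y$ if the factor strictly between them is alive. Suppose that
$x<y<z$ and $x\sim y\sim z$. By Lemma~\ref{lem:heads}, $(x,y)$ has a tail
$t\Leq h(x,y)$ and $(y,z)$ has a head $s\Req h(y,z)$. So
$h(x,z)\Jeq t\,h(y)\,s\in A$. It follows that $\sim$ is a condensation. We
must show that $-\infty\sim+\infty$. Assume instead that there are several
classes.

\medskip\noindent
\emph{Step 1. If the suffix of $w$ after a class $C$ is in $Q$, then
$h(C_{>y})\,r\in A$ for all $y\in C$.}

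Suppose first that $C_{\ge z}$ is thin for some $z\in C$. We may take $z\ge y$.
For $p>z$, the factor $(z,p)$ is small if $p\in C$ and dead otherwise. So
$h(C_{>z})r$ is a head of $(z,+\infty)$. Apply (Local) to this head and to a
tail of $(y,z)$ that is $\gL$-equivalent to $h(y,z)$. We get
$h(y,z)h(z)h(C_{>z})r\in A$, and hence $h(C_{>y})r\in A$.

Otherwise big factors accumulate at the right end of $C$, so $C_{>y}\in P$ and
$w\in PQ$. By (Global) we are not in case (IIa), so $\ell r\in J$ by
Lemma~\ref{lem:structure}(3). The mirror image of Lemma~\ref{lem:limit} gives
$h(C_{>y})\Leq\ell$. Thus $h(C_{>y})r\Leq\ell r\in J$.

\medskip\noindent
\emph{Step 2. No two classes are adjacent.}

Let $C<D$ be adjacent. We find $y\in C$ and $z\in D$ with $(y,z)$ alive, which
is absurd. If $y$ and $z$ can be chosen with $C_{\ge y}$ and $D_{\le z}$ both
thin, then $(y,z)$ is basic. Its value is then one of its heads, and lies in
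$A$ by (Local) with $x=y$.

Otherwise, by symmetry, no $D_{\le z}$ with $z\in D$ is thin. Take any $y\in C$
and $z\in D$. Both $D_{<z}$ and the suffix after $C$ are in $Q$. Step~1 gives
$h(C_{>y})r\in A$, so $r\in A$, and Lemma~\ref{lem:limit} gives
$h(D_{<z})\Req r$. Therefore
\[
h(y,z)=h(C_{>y})\,h(D_{<z})\Req h(C_{>y})\,r\in A .
\]

\noindent
\emph{Step 3. The classes are not densely ordered.}

Suppose that they are. Recall that the factor between points of different
classes is dead, hence big. In case (IIa), a gap in the ordering of classes
shows that $w\in PQ$, against (Global).

Call a class \emph{inner} if it contains no end marker. The inner classes are
densely ordered too. In case (IIb), $w$ is a scattered product of small words
and letters, and each of these lies within one class. Choosing one in each
inner class embeds a dense ordering into a scattered one, which is impossible.

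In case (IIc) we have $\ell=r=f$. Let $C$ be an inner class. By density, the
prefix before $C$ is in $P$ and the suffix after $C$ is in $Q$. We claim that
$f\,h(C)\,f\in A$.
\begin{itemize}
\item If $C$ is thin, pick $y\in C$. Then $f\,h(C_{<y})$ is a tail of
$(-\infty,y)$ and $h(C_{>y})f$ is a head of $(y,+\infty)$. The claim is an
instance of (Local).
\item If not, pick $y<z$ in $C$ with $b=h(y,z)\in J$. Put $a=f\,h(C_{\le y})$
and $c=h(C_{\ge z})f$. Step~1 and its mirror image give $bc\in A$ and
$ab\in A$. So $ab\Leq b$, and $f\,h(C)\,f=abc\Leq bc\in A$.
\end{itemize}
As $J$ is $\gH$-trivial, it follows that $f\,h(C)\,f=f$. In particular
$h(C)\in A$.

By (Shuffle), the values of some interval of inner classes form a shuffle of a
set $K\subseteq A$. The corresponding factor spans several classes, so
$K^\eta\notin A$. By Lemma~\ref{lem:structure}(4), $K$ does not meet $J$. Thus
$K\subseteq B$, and the factor is a dead shuffle, against (Global).

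\medskip
Steps 2 and 3 contradict each other. So there is one class, and $w$ is alive.
\end{proof}

\begin{remark}
Dead shuffles need their own test, because Lemma~\ref{lem:structure}(4) can
fail when $K$ misses $J$. Consider the $\fo$-definable language of words over
$\{a,b\}$ with a factor $a^\eta$, and its syntactic morphism $h$. The
idempotent $e=h(b)$ is shuffle simple and $e\,h(a)\,e=e$, yet $h(a)^\eta$ is a
zero different from $e$. The claim inside the proof of the lemma on shuffle
witnesses in~\cite{CS25} appears to overlook this situation.
\end{remark}

\subsection{The expression for \texorpdfstring{$\Words m$}{Words[m]}}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $m\in J$. Suppose first that (II) holds. By Lemma~\ref{lem:heads} and (G1),
an alive word $w$ satisfies $h(w)\Req m$ if and only if it has a head
$\gR$-equivalent to $m$. The mirror image holds for tails. Since $J$ is
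$\gH$-trivial, $\Words m$ is the set of alive words with a head
$\gR$-equivalent to $m$ and a tail $\gL$-equivalent to $m$. It is in $\X$ by
Proposition~\ref{prop:alive}.

Suppose now that (I) holds, and let $h(w)=m$. If $w=u\sigma v$ with $u$ and $v$
big, then $h(u\sigma)$, $h(v)$ and their product lie in $J$, so $J$ is regular
by (G3). Hence $\Words m=S_m$ if $J$ is not regular.

It remains to treat the case where $\X$ has stars and $J$ is neither ordinal
nor ordinal* regular. By Lemmas~\ref{lem:limit} and~\ref{lem:structure}(2) and
their mirror images, $w$ has no factor in $P\cup Q$. We can therefore use
Lemma~\ref{lem:three} to remove prefixes $u\sigma$, with $u$ basic and big,
until the remainder is basic. This process stops, since otherwise the removed
prefixes would form a word of $P$. So $w\in S(\Sigma S)^*$. Consequently
$\Words m$ is the union of $S_m$ and of all the languages
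\[
S_{a_0}\,\sigma_1S_{a_1}\cdots\sigma_nS_{a_n}\qquad\text{with }n\ge1
\text{ and }a_0\,h(\sigma_1)a_1\cdots h(\sigma_n)a_n=m .
\]
For fixed $a_0$, the sequences $(\sigma_1,a_1)\cdots(\sigma_n,a_n)$ that occur
here form a regular language of non-empty finite words over $\Sigma\times M$.
By Kleene's theorem it is built from letters by finite unions, concatenation
and $Y\mapsto Y^+$. Substituting $\sigma S_a$ for each letter $(\sigma,a)$
gives a left marked language $Y_{a_0}$, by Lemma~\ref{lem:plus}. Thus
$\Words m=S_m\cup\bigcup_{a_0\in M}S_{a_0}Y_{a_0}$ is in $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An expression gives a sentence by Proposition~\ref{prop:exp-to-logic}. A
sentence gives the identities by Proposition~\ref{prop:logic-to-id}. These give
the condition on $\gJ$-classes by Proposition~\ref{prop:jclass}. That condition
gives an expression by Lemma~\ref{lem:main}, since $L$ is a finite union of
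languages $\Words m$. For decidability, compute the tables of $M$ and check the
identities, which quantify only over elements and subsets of $M$.
\end{proof}

\section{Conclusion}
The five characterizations rest on one construction. Everything in it is
first-order over the languages already built, with three exceptions. The star
evaluates finite products in a class that is neither ordinal nor ordinal*
regular. The product $PQ$ detects a gap that the class does not tolerate. The
language $(\Words B+\Sigma)^\scat$ excludes dense families of big factors.
Each of the five algebraic conditions ensures that these are needed only when
the corresponding operation is available.

\end{document}
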